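\documentclass{llncs}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\KS}{C}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Polynomial-Time Fingerprints for the Space-Bounded Muchnik Theorem
via the Game of Hex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Muchnik's theorem says that an $n$-bit string $a$ has a fingerprint of length
$\KS(a|b)$ that restores $a$ given $b$ and can be found, with short advice,
without knowing $b$. In Musatov's version for space bound $s$, both the encoder
and the decoder use space $O(s)+\poly(n)$ and $O(\log n+\log\log s)$ bits of advice.

We give two strengthenings with polynomial-time encoders and the same decoding
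space. First, for any constant number of conditions one fingerprint serves all of
them, with $O(\log n)$ bits of advice on each side. Earlier polynomial-time
constructions for two or more conditions had overhead $O(\log^2 n)$. The proof
rests on the multidimensional Hex theorem. Second, for one condition the decoder
needs $O(1)$ bits of advice and the encoder needs $3\log n+O(\log\log n)$.
This reduces the size of a polynomial-time computable list containing a shortest
program, up to $O(1)$ bits, from $n^{6+\eps}$ to $n^3\polylog n$.
\end{abstract}

\section{Introduction}

Coding theorems for Kolmogorov complexity are usually proved by hashing. The encoder
has a short list of hash values of its string, and some value in the list has few
collisions among the strings that the decoder considers possible. For one decoder it
is enough that the list contains one good value, and a disperser ensures this. For
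several decoders the same value must be good for all of them. The usual remedy is an
extractor, which makes most values good. However, the known explicit extractors that
lose only $O(\log n)$ bits of entropy have superlogarithmic seeds, so they give lists
of superpolynomial size.

We show that a majority of good values is not needed. We index the hash values by
the points of an $\ell$-dimensional grid, in such a way that the values that are bad
for one decoder contain no path joining opposite faces. By the Hex theorem, $\ell$
such sets cannot cover the grid. Hence some value is good for $\ell$ decoders at once.

Our application is Muchnik's conditional complexity theorem~\cite{muchnik}. Its
space-bounded version was proved with precision $O(\log^3 n)$ in~\cite{mrs}.
Musatov~\cite{musatov} reached precision $O(\log n+\log\log s)$ with an encoder that
searches through the seeds of a pseudo-random generator in space $O(s)+\poly(n)$.
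We obtain precision $O(\log n)$ with a polynomial-time encoder, for any constant
number of conditions (Theorem~\ref{thm-many}). For one condition we also make the
decoder's advice constant and lower the encoder's advice to about $3\log n$ bits
(Theorem~\ref{thm-one}). The best previous bound was $(6+\eps)\log n$, with no limit
on the decoder's space~\cite{zimand}. To our knowledge both theorems are new even
for unbounded complexity.

Section~\ref{pre} fixes the notation and states the results that we import.
Section~\ref{main} reviews earlier versions of Muchnik's theorem, constructs the
hash functions and the decoders, and proves the two theorems.

\section{Preliminaries}\label{pre}

\subsection{Kolmogorov complexity}

Our machines have read-only tapes for a program and a condition, and a write-only
output tape. Space is counted on the work tapes. Let $\KS^s_\V(x|b)$ be the least
length of a program $q$ such that $\V(q,b)$ outputs $x$ within space $s$. We fix an
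optimal machine $\U$: for every $\V$ there is a constant $c$ with
$\KS_\U^{cs+c}(x|b)\le\KS^s_\V(x|b)+c$ for all $x,b,s$. We omit the subscript $\U$,
and we omit $s$ when space is unbounded.

Loops can be detected with a step counter. So one can test whether $\U(q,b)$ outputs
$x$ within space $\sigma$ using space
\begin{equation}\label{simulation}
O(\sigma+|q|+|x|+\log(|b|+2)).
\end{equation}
In every hypothesis of the form $\KS^s(a|b)<k$ we assume $s\ge\log(|b|+2)$. When
$|b|\le\poly(n)$ this costs nothing, since all our space bounds include a term
$\poly(n)$. We always assume $n\ge2$. The prefix of $x$ of length $i$ is denoted
$x[i]$, with $x[i]=x$ for $i>|x|$. Logarithms are binary.

\subsection{Extractors and expanders}

We write $\mu(T)$ for the density of a set $T$ in its ambient set. A map
$E\colon\zo^n\times\zo^d\to\zo^m$ is a \emph{$(\kappa,\eps)$-extractor} if $E(X,y)$
is $\eps$-close to uniform whenever $X$ has min-entropy at least $\kappa$ and the
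seed $y$ is uniform and independent of $X$. For $\kappa>n$ every map qualifies.
An extractor remains one if we truncate its output, or if we add seed bits and copy
them to the output. \emph{Explicit} means uniformly computable in polynomial time.
We mostly use extractors through the following standard fact~\cite{zuckerman}.

\begin{lemma}\label{sampling}
If $E$ is a $(\kappa,\eps)$-extractor and $T\subset\zo^m$, then fewer than $2^\kappa$
strings $x$ satisfy $\Pr_y[E(x,y)\in T]>\mu(T)+\eps$.
\end{lemma}
\begin{proof}
Otherwise the uniform distribution on these strings violates the definition.\qed
\end{proof}

\begin{theorem}[Guruswami, Umans, Vadhan~\cite{guv}]\label{guv}
The following explicit maps on $n$-bit inputs exist for all values of the parameters.
\begin{enumerate}
\item[(a)] A $(2t,\eps)$-extractor with $t$ output bits and seed length
$O(\log(n/\eps))$.
\item[(b)] For $\kappa\ge2$, a $(\kappa,\eps)$-extractor with seed length
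$d=\log n+O(\log\kappa\cdot\log(\kappa/\eps))$ and $\kappa+d-2\log(1/\eps)-O(1)$
output bits.
\item[(c)] For a power of two $q\ge n\kappa$, a map
$\Gamma\colon\zo^n\times\F_q\to\F_q^{\kappa+1}$ such that
$|\Gamma(S\times\F_q)|\ge|S|$ whenever $|S|\le2^\kappa$.
\end{enumerate}
\end{theorem}
Part (c) is the Parvaresh--Vardy expander of~\cite{guv} with $h=2$. Its expansion
factor is $q-(n-1)\kappa\ge1$.

We also need a linear extractor, but its seed may be long.

\begin{theorem}[\cite{trevisan,rrv}; see {\cite[Sect.~5.1]{dpvr}} for these
parameters]\label{linear}
For all $N$ and $\eps$ there are $d=O(\log^3(N/\eps))$ and $\Delta=O(\log(N/\eps))$
with the following property. For each $1\le t\le N-\Delta$ there are explicit linear
maps $L_r\colon\F_2^N\to\F_2^t$, $r\in\zo^d$, such that $(x,r)\mapsto(r,L_rx)$ is a
$(t+\Delta,\eps)$-extractor.
\end{theorem}
This is Trevisan's extractor with the weak designs of~\cite{rrv}. Each output bit is
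a bit of an encoding of $x$. The maps are linear when the code is, as is the case for
the Reed--Solomon code concatenated with the Hadamard code.

\subsection{The game of Hex}

Consider the grid $I=\{0,\dots,n\}^\ell$. A \emph{path} is a sequence of its points
in which consecutive points differ by at most $1$ in every coordinate. A path is a
\emph{$j$-crossing} if its $j$th coordinate is $0$ at the first point and $n$ at the
last one. A \emph{crossing} is a $j$-crossing for some $j$.

\begin{theorem}[Gale~\cite{gale}]\label{hex}
If $I=B_1\cup\dots\cup B_\ell$, then for some $j$ the set $B_j$ contains a
$j$-crossing.
\end{theorem}

\section{Muchnik's theorem}\label{main}

\subsection{Subject overview}

Muchnik~\cite{muchnik} proved that if $|a|=n$ and $\KS(a|b)<k$, then there is a
string $p$ of length at most $k$ with $\KS(a|p,b)=O(\log n)$ and
$\KS(p|a)=O(\log n)$. We call these two quantities the advice of the decoder and of
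the encoder. He also proved that for several conditions the fingerprints can be
taken to be prefixes of one string. The result that we improve is the following.

\begin{theorem}[Musatov~\cite{musatov}]\label{old}
If $|a|,|b|<n$ and $\KS^s(a|b)<k$, then some $p$ satisfies $\KS^s(p)\le k+O(\log n)$
and
\[
\KS^{O(s)+\poly(n)}(a|p,b),\quad \KS^{O(s)+\poly(n)}(p|a)\ =\ O(\log n+\log\log s).
\]
\end{theorem}

For one condition and unbounded complexity, Bauwens, Makhlin, Vereshchagin and
Zimand~\cite{bmvz} made the encoder run in polynomial time, using the disperser of
Ta-Shma, Umans and Zuckerman~\cite{tuz}. Teutsch~\cite{teutsch} reduced the decoder's
advice to $O(1)$, with an encoder that picks $p$ from a list of size $n^{7+\eps}$.
Zimand~\cite{zimand} shortened the list to $n^{6+\eps}$. A computable list containing
a shortest program, up to $O(1)$ bits, must have size $\Omega(n^2)$~\cite{bmvz}.
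These papers do not bound the decoder's space. If $O(\log n)$ advice is allowed on
both sides, such a bound follows by putting the disperser of~\cite{tuz} into the
argument of~\cite{mrs}, and we do not count that observation as new. The points of
Theorem~\ref{thm-one} are the exponent $3$ and constant advice in bounded space.

For several conditions the known proofs use extractors or similar
objects~\cite{muchnik,mrs}. Musatov~\cite{musatov2} obtained space-bounded universal
codes, again from a pseudo-random generator. With a polynomial-time encoder, the best
overhead known to us is the $O(\log^2 n)$ of Bauwens and Zimand~\cite{bz}. Their
encoder uses random bits in place of advice, which is a stronger guarantee, and
their decoder can work in polynomial space. Theorem~\ref{thm-many} brings the
overhead down to $O(\log n)$ in Muchnik's setting with advice.

\subsection{Proof overview}

We start from an idea used in the dispersers of~\cite{tuz}, which goes back
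to~\cite{nt}. Cut a string $x$ at position $i$ and apply an extractor to the prefix.
The extractor needs a seed $r$ of polylogarithmic length, and we take $r$ to be a
short hash of $x$ itself. If $i$ is too small, the prefix has too little entropy.
If $i$ is too large, the prefix determines $x$, and then $r$ is not random. Some
position in between works, and the encoder can list all positions.

Different conditions need different positions. So we make $\ell$ cuts and add the
$\ell$ resulting hashes over $\F_2$. For the $j$th summand the others form a shift
$w$. We choose the hash so that it extracts from the pair consisting of $w$ and the
$j$th prefix. When the $j$th cut moves from $0$ to $n$ it must pass a good position,
however the other cuts move in the meantime. This is what the Hex theorem needs.

Section~\ref{sec-avoiders} defines the property that replaces extraction, and
Sect.~\ref{sec-hex} constructs maps with this property.
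Section~\ref{sec-dispersers} treats a single cut more economically, keeping the
entropy loss constant. Section~\ref{sec-decoding} describes the decoders, and
Sect.~\ref{sec-theorems} states and proves the theorems.

Throughout, $\ell$ is a constant on which hidden constants may depend.

\subsection{Avoiders}\label{sec-avoiders}

Let $Y$ be a finite set of seeds. A family $\Phi$ of subsets of $Y$ is
\emph{$\ell$-blocking} if
\begin{itemize}
\item $\Phi$ is closed under supersets and $\emptyset\notin\Phi$;
\item whenever $Y$ is a union of $\ell$ sets, one of them belongs to $\Phi$.
\end{itemize}
Given $\Phi$ and a map $F\colon\zo^n\times Y\to\zo^m$, we say that a set
$T\subset\zo^m$ \emph{blocks} $x$ if $\{y: F(x,y)\in T\}\in\Phi$. The pair $(F,\Phi)$
is a \emph{$(\delta,K)$-avoider} if $\Phi$ is $\ell$-blocking and every $T$ with
$\mu(T)\le\delta$ blocks at most $K$ strings. An avoider is \emph{explicit} if in
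time $\poly(n)$ one can list $Y$, compute $F$ and decide membership in $\Phi$.
In particular, it then has $\poly(n)$ seeds.

Thus if none of $T_1,\dots,T_\ell$ blocks $x$, then some value $F(x,y)$ lies outside
all of them. It matters that whether $T_j$ blocks $x$ does not depend on the other
sets, because each decoder will know only its own set.

By Lemma~\ref{sampling}, a $(\kappa,\frac1{4\ell})$-extractor is a
$(\frac1{4\ell},2^\kappa)$-avoider, where $\Phi$ consists of the sets of density at
least $1/\ell$. Avoiders can be concatenated in the same way as
extractors~\cite{wz}.

\begin{lemma}\label{concat}
For $h=1,2$ let $(F_h,\Phi_h)$ be a $(\delta_h,K_h)$-avoider with seed set $Y_h$ and
output length $m_h$. Let $F(x;y_1,y_2)$ be the concatenation of $F_1(x,y_1)$ and
$F_2(x,y_2)$. For $A\subset Y_1\times Y_2$ write $A_{y_1}=\{y_2:(y_1,y_2)\in A\}$,
and put
\[
A\in\Phi\iff\{y_1: A_{y_1}\in\Phi_2\}\in\Phi_1 .
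\]
Then $(F,\Phi)$ is a $(\delta_1\delta_2,\,K_1+2^{m_1}K_2)$-avoider. It is explicit
if the given avoiders are.
\end{lemma}
\begin{proof}
Clearly $\Phi$ is closed under supersets and omits $\emptyset$. Suppose that
$A^1,\dots,A^\ell$ cover $Y_1\times Y_2$. For each $y_1$ some section $A^j_{y_1}$
belongs to $\Phi_2$. So the $\ell$ sets $\{y_1:A^j_{y_1}\in\Phi_2\}$ cover $Y_1$, and
one of them belongs to $\Phi_1$. Hence $\Phi$ is $\ell$-blocking.

Let $\mu(T)\le\delta_1\delta_2$. Put $T_f=\{g:fg\in T\}$ for $f\in\zo^{m_1}$, and
$T'=\{f:\mu(T_f)>\delta_2\}$. Then $\mu(T')\le\delta_1$. Discard every $x$ that is
blocked by $T'$ in the first avoider, or by some $T_f$ with $f\notin T'$ in the
second. At most $K_1+2^{m_1}K_2$ strings are discarded. For any other $x$ let $A$ be
the set of seeds with $F(x;y_1,y_2)\in T$. If $A_{y_1}\in\Phi_2$, then
$F_1(x,y_1)\in T'$. The set of $y_1$ with the latter property is not in $\Phi_1$,
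so $A\notin\Phi$. Explicitness is immediate.\qed
\end{proof}

\subsection{Avoiders from the Hex theorem}\label{sec-hex}

We identify strings with vectors over $\F_2$. The first lemma gives an extractor in
which a part of the input enters only as a shift.

\begin{lemma}\label{matrices}
Let $1/\poly(n)\le\eps<1$. There are $d=O(\log^3n)$ and $\delta\ge1/\poly(n)$ such
that for every $m\le n$ there are explicit $m\times n$ matrices $M_r$, $r\in\zo^d$,
with the following property. If $T\subset\F_2^m$ and $\mu(T)\le\delta$, then at most
$2^m$ pairs $(w,u)\in\F_2^m\times\F_2^n$ satisfy $\Pr_r[w+M_ru\in T]>\eps$.
\end{lemma}
\begin{proof}
Put $\eta=\eps/4$. Take $d$ and $\Delta=O(\log n)$ large enough for
Theorem~\ref{linear} with error $\eta$ and all $N\le2n$. Put
$\delta=\eta2^{-\Delta}$. If $m\le\Delta$, then $T$ is empty and any matrices will do.

Otherwise apply Theorem~\ref{linear} with $N=m+n$ and $t=m-\Delta$, and write
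$L_r(w,u)=B_rw+C_ru$. The source $(w,0)$ with uniform $w$ has min-entropy $m$.
If $B_r$ is not surjective, then $B_rw$ is at distance at least $1/2$ from uniform.
So $B_r$ is surjective for all but a $2\eta$ fraction of $r$. For these $r$ we find
$M_r$ with $B_rM_r=C_r$ by Gaussian elimination, which gives
\[
B_r(w+M_ru)=L_r(w,u).
\]
For the other $r$ we put $M_r=0$.

The set $T'=\{(r,B_rz):r\in\zo^d,\ z\in T\}$ has density at most
$2^\Delta\mu(T)\le\eta$. If $\Pr_r[w+M_ru\in T]>4\eta$, then
$\Pr_r[(r,L_r(w,u))\in T']>2\eta$. By Lemma~\ref{sampling} the latter holds for fewer
than $2^m$ pairs.\qed
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{core}
There are $t=O(\log^3n)$ and $\delta\ge1/\poly(n)$ such that for every $m\le n$ there
is an explicit $(\delta,2^{m+t})$-avoider with output length $m$.
\end{lemma}
\begin{proof}
Put $\eps=1/(4\ell^2(n+1)^\ell)$ and take $d$, $\delta$ and $M_r$ from
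Lemma~\ref{matrices}. Let $E\colon\zo^n\times Y_0\to\zo^d$ be a
$(2d,\eps)$-extractor from Theorem~\ref{guv}(a), so that $|Y_0|=\poly(n)$.
Write $x^{(i)}$ for the vector $x[i]0^{n-i}$. A seed is a pair $(y,i)$ with
$y\in Y_0^\ell$ and $i\in I=\{0,\dots,n\}^\ell$. Define
\[
F(x;y,i)=\sum_{h=1}^{\ell}M_{E(x,y_h)}\,x^{(i_h)} .
\]
Put a set $A$ of seeds in $\Phi$ if the section $A_y\subset I$ contains a crossing
for at least a $1/\ell$ fraction of all $y$. This is decidable in polynomial time by
graph search. The family is closed under supersets and omits $\emptyset$. If $\ell$
sets cover all seeds, then by Theorem~\ref{hex} for each $y$ one of them has a
crossing in its section. One of the sets does so for at least a $1/\ell$ fraction of
$y$. Hence $\Phi$ is $\ell$-blocking.

Fix $T$ with $\mu(T)\le\delta$. Let $P$ be the set of pairs $(w,u)$ such that $u=0$
or $\Pr_r[w+M_ru\in T]>\eps$. Then $|P|\le2^{m+1}$. Let $Q$ be the set of all pairs
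\[
(w+c_1+\dots+c_{\ell-1},\ u+e),
\]
where $(w,u)\in P$, each $c_h$ is zero or a column of some $M_r$, and $e$ has at most
one nonzero coordinate. Then $|Q|\le|P|(n2^d+1)^{\ell-1}(n+1)$. Call $x$
\emph{exceptional} if
\begin{enumerate}
\item[(i)] $(w,x)\in P$ for some $w$, or
\item[(ii)] $\Pr_{z\in Y_0}[w+M_{E(x,z)}u\in T]>2\eps$ for some
$(w,u)\in Q\setminus P$.
\end{enumerate}
For $(w,u)\notin P$ the set $\{r:w+M_ru\in T\}$ has density at most $\eps$. So by
Lemma~\ref{sampling} each pair in (ii) accounts for fewer than $2^{2d}$ strings.
The number of exceptional strings is therefore at most $|P|+2^{2d}|Q|\le2^{m+t}$,
for a suitable $t=O(\log^3n)$ independent of $m$.

It remains to show that $T$ blocks no other string. Fix a non-exceptional $x$, let
$A=\{(y,i):F(x;y,i)\in T\}$, and fix a direction $j$. Define
\[
\pi(y,i)=\Bigl(\,\sum_{h\ne j}M_{E(x,y_h)}\,x^{(i_h)},\ \ x^{(i_j)}\Bigr).
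\]
This pair does not depend on $y_j$. If it equals $(w,u)$, then
$F(x;y,i)=w+M_{E(x,y_j)}u$. Fix $i$ and all $y_h$ with $h\ne j$, and use the failure
of (ii) for the random choice of $y_j$. Averaging, we get for every $i$
\begin{equation}\label{onepoint}
\Pr_y\bigl[\pi(y,i)\in Q\setminus P\ \text{ and }\ i\in A_y\bigr]\le2\eps .
\end{equation}

Now suppose that $A_y$ contains a $j$-crossing. At its first point the second
component of $\pi$ is $0$, so $\pi\in P$. At its last point that component is $x$, so
$\pi\notin P$ by the failure of (i). Let $i$ be the first point of the path with
$\pi(y,i)\notin P$. In one step of the path each vector $x^{(i_h)}$ changes in at
most one coordinate. Hence $\pi(y,i)\in Q$, and the event in~\eqref{onepoint} occurs
for this $i$.

Summing over all $i$ and $j$, we see that $A_y$ contains a crossing with probability
at most $\ell(n+1)^\ell\cdot2\eps=1/(2\ell)$. So $A\notin\Phi$.\qed
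\end{proof}

The factor $2^t$ is easy to remove.

\begin{lemma}\label{tight}
There is $\delta\ge1/\poly(n)$ such that for every $m\le n$ there is an explicit
$(\delta,O(2^m))$-avoider with output length $m$.
\end{lemma}
\begin{proof}
Take $t$ from Lemma~\ref{core}. For $m\le t$ use Theorem~\ref{guv}(b) with error
$\frac1{4\ell}$ and $\kappa=m+O(1)$, and truncate the output to $m$ bits. The seed
length is $\log n+O((\log\log n)^2)$, so this is an explicit
$(\frac1{4\ell},O(2^m))$-avoider. For $m>t$ concatenate the avoider of
Lemma~\ref{core} of length $m-t$ with the avoider of length $t$ just described.
By Lemma~\ref{concat} at most $2^m+2^{m-t}\cdot O(2^t)$ strings are blocked.\qed
\end{proof}

Different decoders will read prefixes of different lengths. We therefore need an
analogue of the prefix extractors of~\cite{mrs}.

\begin{lemma}\label{prefix}
There are an integer constant $c\ge1$, an explicit map
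$H\colon\zo^n\times Y\to\zo^n$ with $|Y|\le n^c$, and families
$\Psi_0,\dots,\Psi_n$ of subsets of $Y$ with the following properties.
\begin{enumerate}
\item[(a)] Each $\Psi_m$ is closed under supersets, omits $\emptyset$ and is
decidable in time $\poly(n)$.
\item[(b)] For any $m_1,\dots,m_\ell$, if $A_j\notin\Psi_{m_j}$ for all $j$, then
$A_1\cup\dots\cup A_\ell\ne Y$.
\item[(c)] If $T\subset\zo^m$ and $\mu(T)\le n^{-c}$, then at most $n^c2^m$ strings
$x$ satisfy $\{y:H(x,y)[m]\in T\}\in\Psi_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider all tuples $\lambda$ with
$0=\lambda_0\le\lambda_1\le\dots\le\lambda_\ell\le n$. For each of them concatenate,
from left to right, the avoiders of Lemma~\ref{tight} of lengths
$\lambda_h-\lambda_{h-1}$, $h=1,\dots,\ell$. Let $Y_\lambda$ and $\Phi_\lambda$ be the
resulting seed set and family. Let $Y$ be the disjoint union of the sets $Y_\lambda$.
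On $Y_\lambda$ let $H$ be the concatenated map, padded with zeros to length $n$.
Put $A\in\Psi_m$ if $A\cap Y_\lambda\in\Phi_\lambda$ for some $\lambda$ with
$m\in\{\lambda_1,\dots,\lambda_\ell\}$.

Part (a) is clear. For (b) let $\lambda_1,\dots,\lambda_\ell$ be the numbers $m_j$ in
sorted order. No set $A_j\cap Y_\lambda$ belongs to $\Phi_\lambda$, so these sets do
not cover $Y_\lambda$.

For (c) fix $\lambda$ and $h\ge1$ with $\lambda_h=m$. On $Y_\lambda$ the event
$H(x,y)[m]\in T$ depends only on the first $h$ components of the seed. Every blocking
family contains the full set and omits the empty set. Hence this event belongs to
$\Phi_\lambda$ exactly when $T$ blocks $x$ in the concatenation of the first $h$
avoiders. If $\mu(T)\le\delta^\ell$, then by Lemma~\ref{concat} this happens for
$O(2^m)$ strings. Sum over the at most $(n+1)^\ell$ tuples and take $c$ large
enough.\qed
\end{proof}

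\subsection{Dispersers of nearly quadratic degree}\label{sec-dispersers}

Call $F\colon\zo^n\times Y\to\zo^m$ a \emph{$(\delta,K)$-disperser} if for every $T$
with $\mu(T)\le\delta$ at most $K$ strings $x$ have all their values $F(x,y)$ in $T$.
Its \emph{degree} is $|Y|$.

Teutsch~\cite{teutsch} estimates that the construction of~\cite{tuz} can be given
degree $n^{2+\eps}$, with logarithmic entropy loss. We need $K=O(2^m)$, since every
extra factor in $K$ would become a factor in the list size. The next lemma is the
cutting argument of~\cite{tuz}, counted so that only a constant factor is lost.

\begin{lemma}\label{cut}
Fix $\delta\in\{1/2,1/4\}$. There is $d=O(\log^2n)$ with the following property.
Suppose that for each $t\le\min(d,n)$ we have an explicit
$(\delta,O(2^t))$-disperser $E_t$ with $n$-bit inputs, $t$-bit outputs and degree at
most $D$. Then for each $m\le n$ there is an explicit $(\delta/2,O(2^m))$-disperser
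with $m$-bit outputs and degree at most $(n+1)D$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{guv}(b) to $(n+1)$-bit inputs with error $\delta/2$. After padding
the seeds, we get $d=O(\log^2n)$ and a constant $\gamma\ge2$ such that for each
$\kappa\ge2$ there is a $(\kappa,\delta/2)$-extractor $\Ext$ with seed length $d$ and
output length $\kappa+d-\gamma$. If $m\le d$, use $E_m$. Otherwise take
$\kappa=m-d+\gamma$. Encode a string $u$ of length at most $n$ as
$\bar u=u10^{n-|u|}$, and put
\[
F(x;y,i)=\Ext\bigl(\overline{x[i]},\,E_d(x,y)\bigr),\qquad 0\le i\le n .
\]

Let $\mu(T)\le\delta/2$. Put $R_u=\{r:\Ext(\bar u,r)\in T\}$ and
$P=\{u:\mu(R_u)>\delta\}$. By Lemma~\ref{sampling}, $|P|<2^\kappa$. Suppose that
$x\notin P$ has all its values in $T$, and let $u$ be its shortest prefix outside
$P$. Then $u$ is empty or extends a member of $P$ by one bit, so there are at most
$2^{\kappa+1}$ possibilities for $u$. All values $E_d(x,y)$ lie in $R_u$, and
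$\mu(R_u)\le\delta$. So each $u$ accounts for $O(2^d)$ strings $x$. The total is at
most $2^\kappa+2^{\kappa+1}\cdot O(2^d)=O(2^m)$.\qed
\end{proof}

\begin{lemma}\label{quadratic}
For all $m\le n$ there is an explicit $(1/8,O(2^m))$-disperser with $n$-bit inputs,
$m$-bit outputs and degree $n^2\polylog n$.
\end{lemma}
\begin{proof}
For $t=O(\log^2n)$, Theorem~\ref{guv}(b) with error $1/4$ and Lemma~\ref{sampling}
give $(1/2,O(2^t))$-dispersers of degree $n2^{O((\log\log n)^2)}=O(n^2)$.
By Lemma~\ref{cut} there is then a constant $C\ge1$ such that for all $t\le n'$ we
have an explicit $(1/4,C2^t)$-disperser $G_{n',t}$ with $n'$-bit inputs, $t$-bit
outputs and degree $O(n'^3)$.

Next we lower the degree for short outputs by first applying an expander, as
in~\cite{tuz,teutsch}. Let $t=O(\log^2n)$ and $\kappa=t+\lceil\log C\rceil+1$. Take
$\Gamma$ from Theorem~\ref{guv}(c) with $n\kappa\le q<2n\kappa$. Its outputs have
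length $n'=(\kappa+1)\log q=\polylog n$, and $n'\ge t$. Put
\[
E_t(x;z,y)=G_{n',t}(\Gamma(x,z),y).
\]
The degree is $q\cdot O(n'^3)=n\polylog n$. Given $T$ with $\mu(T)\le1/4$, let $B$ be
the set of $n'$-bit strings all of whose $G_{n',t}$-values lie in $T$. Then
$|B|\le C2^t<2^\kappa$. If $|B|+1$ strings had all their $\Gamma$-values in $B$, the
expansion of $\Gamma$ would be violated. So $E_t$ is a $(1/4,C2^t)$-disperser.
A second application of Lemma~\ref{cut} finishes the proof.\qed
\end{proof}

A decoder with constant advice cannot be told $n$. So we need one graph for all input
lengths.

\begin{lemma}\label{alllengths}
For each nonempty string $x$ and each $0\le m\le|x|$ one can compute in polynomial
time a set $N_m(x)\subset\zo^m$ of size $O(|x|^2\polylog|x|)$ with the following
property. If $T\subset\zo^m$ and $\mu(T)\le1/8$, then at most $2^m/32$ strings $x$,
of all lengths together, satisfy $N_m(x)\subset T$.
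\end{lemma}
\begin{proof}
Let $C\ge1$ be the constant hidden in the bound $O(2^m)$ of Lemma~\ref{quadratic}.
Define the class $\nu\ge1$ of $x$ by $2^{\nu-1}\le|x|<2^\nu$. Pad $x$ to the string
$\hat x=x10\dots0$ of length $2^\nu$, and put $g=\lceil\log(64C\nu^2)\rceil$. If
$m\le g$, let $N_m(x)=\zo^m$, which is not contained in $T$. Otherwise take the
disperser $F$ of Lemma~\ref{quadratic} with input length $2^\nu$ and output length
$m-g$. Let $N_m(x)$ consist of all concatenations $F(\hat x,y)z$ with $z\in\zo^g$.
Since $2^g=O(\nu^2)$, the size bound holds.

For some $z$ the section $\{f:fz\in T\}$ has density at most $1/8$. So at most
$C2^{m-g}\le2^m/(64\nu^2)$ strings of class $\nu$ satisfy $N_m(x)\subset T$. The sum
over $\nu$ is less than $2^m/32$.\qed
\end{proof}

\subsection{Space-bounded decoding}\label{sec-decoding}

Both decoders work in stages with growing space bounds, and a decision made at one
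stage never depends on later stages. For this reason they need no information
about $s$.

The first decoder follows~\cite{bfl,mrs}: it avoids overloaded fingerprints and
passes the strings for which this fails to the next level. Take $H$, $Y$, $\Psi_m$
and $c$ from Lemma~\ref{prefix}.

\begin{lemma}\label{decoder-many}
Let $|a|=n$ and $\KS^s(a|b)<k$. There are $m\le\min(k,n)$ and a set $A\subset Y$ with
$A\notin\Psi_m$ such that for every $y\notin A$
\[
\KS^{O(s)+\poly(n)}\bigl(a\,\big|\,H(a,y)[m],\,b\bigr)=O(\log n).
\]
\end{lemma}
\begin{proof}
Put $m_0=\min(k,n)$. If $k\le n$, let $S$ be the set of $x\in\zo^n$ with
$\KS(x|b)<k$. The \emph{stage} of $x\in S$ is the least $\beta\ge0$ with
$\KS^{2^\beta}(x|b)<k$. If $k>n$, let $S=\zo^n$ and give all strings stage $0$. In
both cases $|S|\le2^{m_0}$, and $a\in S$ has a stage $\beta_a$ with
$2^{\beta_a}\le2s$.

We define sets $S=S_{m_0}\supset S_{m_0-1}\supset\dots\supset S_0$ with
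$|S_m|\le2n^c2^m$. Say that $x$ is \emph{adjacent} to $w\in\zo^m$ if $H(x,y)[m]=w$
for some $y$. Put $L=2n^{3c}$. Given $S_m$, let $T_{m,\beta}$ be the set of
$w\in\zo^m$ adjacent to more than $L$ elements of $S_m$ of stage at most $\beta$.
For $x\in S_m$ of stage $\beta$ put
\[
A_m(x)=\{y:H(x,y)[m]\in T_{m,\beta}\}.
\]
For $m\ge1$ let $S_{m-1}=\{x\in S_m:A_m(x)\in\Psi_m\}$.

Every $w$ in $T_m=\bigcup_\beta T_{m,\beta}$ is adjacent to more than $L$ elements of
$S_m$. Hence $|T_m|\le|S_m||Y|/L\le n^{-c}2^m$. As $\Psi_m$ is closed under
supersets, every $x\in S_{m-1}$ satisfies $\{y:H(x,y)[m]\in T_m\}\in\Psi_m$. So
Lemma~\ref{prefix}(c) gives $|S_{m-1}|\le n^c2^m$, which is the required bound.
Also $|T_0|<1$, so $A_0(x)=\emptyset\notin\Psi_0$ for all $x\in S_0$. Consequently
there is an $m$ with $a\in S_m$ and $A_m(a)\notin\Psi_m$. Put $A=A_m(a)$.

Let $y\notin A$ and $w=H(a,y)[m]$. List the elements of $S_m$ adjacent to $w$ in
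order of stage, and lexicographically within a stage. Since $w\notin T_{m,\beta_a}$,
the position of $a$ in this list is at most $L$. The advice consists of this
position, the numbers $n$, $m_0$, $m$, and a bit telling whether $k>n$. It has
$O(\log n)$ bits. The decoder generates the list until it reaches the given position,
so it never goes beyond stage $\beta_a$.

To bound its space, consider the predicate ``$x\in S_{m'}$ and $x$ has stage at most
$\beta$'' for $\beta\le\beta_a$. For $m'=m_0$ it is decidable in space $O(s+n)$
by~\eqref{simulation}. For smaller $m'$ the definitions reduce it to the same
predicate for $m'+1$, with stages at most $\beta$. One level of this recursion stores
a constant number of strings, counters and stage numbers, and one subset of $Y$.
This takes $\poly(n)+O(\log(\beta_a+2))$ bits. The depth is at most $n+1$, and only
one simulation of $\U$ runs at a time. Finally $n\log(\beta_a+2)\le n^2+O(s)$, so
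the total space is $O(s)+\poly(n)$.\qed
\end{proof}

For constant advice each fingerprint must have only one owner. We use the cascade of
matchings from~\cite{bmvz}. The greedy matching used there may need exponential
space, so we replace it by polynomially many rounds of simultaneous proposals.

\begin{lemma}\label{decoder-one}
There is a machine $\V_0$ with the following property. Suppose that $\U(q,b)=a$
within space $s\ge\log(|b|+2)$, and that $|q|+4\le n=|a|$. Then there are
$m\le|q|+4$ and $w\in N_m(a)$ such that $\V_0(w,b)=a$ within space $O(s)+\poly(n)$.
\end{lemma}
\begin{proof}
Fix $b$, and let $e$ be a constant to be chosen below. We describe a process that
matches strings $x$ with elements of the sets $N_m(x)$. An element $w$ is matched at
most once, and it is \emph{occupied} from then on.

At stage $\beta=1,2,\dots$ put $\lambda=2^\beta$ and treat the levels
$m=\lambda,\lambda-1,\dots,0$ in turn. A string $x$ is \emph{submitted} to level $m$
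if it has not been submitted to that level at an earlier stage, and either
\begin{itemize}
\item $4\le m\le|x|\le\lambda$, and some program of length $m-4$ outputs $x$ on $b$
within space $\lambda^e$; or
\item $x$ has just been rejected at level $m+1$.
\end{itemize}
The newly submitted strings then go through $\poly(\lambda)$ rounds, enough to
exhaust their sets $N_m(x)$. In round $i$ each of them that is not yet matched at
this level proposes to the $i$th element of $N_m(x)$, if there is one. Each
unoccupied $w$ that receives proposals is matched with the lexicographically first
proposer. The strings left after the last round are \emph{rejected}. Note that all
elements of $N_m(x)$ are occupied if $x$ is rejected at level $m$.

Let $R_m$ be the set of strings submitted to level $m$ up to the end of some stage.
We show by downward induction that $|R_m|\le2^m/8$. For large $m$ the set is empty.
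If the bound holds for $m+1$, then the occupied strings of length $m+1$ have density
at most $1/8$. By Lemma~\ref{alllengths} at most $2^{m+1}/32$ strings have been
rejected at level $m+1$. Programs of length $m-4$ contribute at most $2^m/16$ more
strings to $R_m$. The total is at most $2^m/8$, as claimed. In particular
$R_0=\emptyset$.

Consider the first stage with $\lambda\ge n$ and $\lambda^e\ge s$. For this stage
$\lambda^e=O(s+n^e)$, and by its end $a\in R_{|q|+4}$. Take the least $m$ with
$a\in R_m$. Then $m\ge1$ and $a$ was not rejected at level $m$. So $a$ is matched
with some $w\in N_m(a)$. The machine $\V_0(w,b)$ goes through the stages until $w$ is
occupied, and outputs its partner.

The machine does not store the matching. Call each submission step and each round a
\emph{moment}. Up to the end of stage $\beta$ there are $\poly(\lambda)$ moments.
Consider the predicates saying that, by a given moment, $x$ has been submitted to
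level $m$, has been rejected there, or has been matched with $w$. Each is evaluated
by loops over strings of length at most $\lambda$, using the predicates for earlier
moments, the sets $N_m(x)$ and simulations of $\U$. The recursion has depth
$\poly(\lambda)$, and each of its levels needs $\poly(\lambda)$ bits apart from the
simulations. The degrees of these polynomials do not depend on $e$. So we can choose
$e$ such that the whole recursion takes space $O(\lambda^e)$. Simulations run one at
a time, in space $O(\lambda^e+\log(|b|+2))$. The total is $O(s)+\poly(n)$.\qed
\end{proof}

\subsection{Proofs of the theorems}\label{sec-theorems}

We can now state the two versions of Muchnik's theorem. Either one implies
Theorem~\ref{old}, because a string of length at most $k$ has complexity at most
$k+O(1)$ in constant space.

\begin{theorem}\label{thm-many}
For every constant $\ell$ there is a polynomial-time algorithm that maps a string $a$
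of length $n$ to a list of $n$-bit strings with the following property. For all
strings $b_1,\dots,b_\ell$ and numbers $s_j$, $k_j$ with $\KS^{s_j}(a|b_j)<k_j$, the
list contains a string $p$ such that for every $j$
\[
\KS^{O(s_j)+\poly(n)}\bigl(a\,\big|\,p[k_j],\,b_j\bigr)=O(\log n).
\]
In particular, each $p[k_j]$ has length at most $k_j$ and is computable from $a$ in
polynomial time with $O(\log n)$ bits of advice. The hidden constants depend only on
$\ell$ and $\U$.
\end{theorem}
\begin{proof}
The list is $\{H(a,y):y\in Y\}$. For each $j$, Lemma~\ref{decoder-many} gives
$m_j\le\min(k_j,n)$ and $A_j\notin\Psi_{m_j}$. By Lemma~\ref{prefix}(b) some seed $y$
lies outside all the sets $A_j$. Put $p=H(a,y)$. The $j$th decoder receives $m_j$ as
additional advice, shortens $p[k_j]$ to $p[m_j]$, and proceeds as in
Lemma~\ref{decoder-many}. The encoder's advice consists of $y$ and
$\min(k_j,n)$.\qed
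\end{proof}

\begin{theorem}\label{thm-one}
There are a machine $\V$ and a polynomial-time algorithm that maps a string $a$ of
length $n$ to a list of $O(n^3\polylog n)$ strings with the following property.
Whenever $\KS^s(a|b)<k$, the list contains a string $v$ with $|v|\le k+4$ such that
$\V(v,b)=a$ within space $O(s)+\poly(n)$. Consequently there is a string $p$ such
that
\begin{itemize}
\item[\textbullet] $\KS^{O(s)+\poly(n)}(a|p,b)=O(1)$;
\item[\textbullet] $|p|\le k$;
\item[\textbullet] $p$ is computable from $a$ in polynomial time with
$3\log n+O(\log\log n)$ bits of advice.
\end{itemize}
\end{theorem}
\begin{proof}
Put $\V(1x,b)=x$ and $\V(0w,b)=\V_0(w,b)$. The list consists of $1a$ and of all
strings $0w$ with $w\in N_m(a)$, $0\le m\le n$. Its size is $O(n^3\polylog n)$ by
Lemma~\ref{alllengths}. Let $q$ be a program with $|q|<k$ that outputs $a$ on $b$
within space $s$. If $|q|+4>n$, take $v=1a$. Otherwise take $v=0w$ with $w$ from
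Lemma~\ref{decoder-one}. In both cases $|v|\le k+4$.

To obtain $p$, delete the last $\min(4,|v|)$ bits of $v$ and give them to the decoder
as advice. The encoder's advice is the position of $v$ in the list.\qed
\end{proof}

Taking the space bounds large enough gives both theorems for unbounded complexity.
We record two consequences. As in~\cite{bmvz}, a machine is \emph{standard} if the
programs of any other machine can be translated into its programs in polynomial time,
with constant increase in length. Applying the translation for $\V$ to the list of
Theorem~\ref{thm-one}, with empty $b$, gives the first one.

\begin{corollary}
For every standard machine one can compute from $a$, in polynomial time, a list of
$O(|a|^3\polylog|a|)$ programs that contains a program for $a$ of length
$\KS(a)+O(1)$.
\end{corollary}

The second consequence is Slepian--Wolf coding with polynomial-time encoders and
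logarithmic precision. Romashchenko~\cite{romash} derived the version with unbounded
encoders from Muchnik's theorem for several conditions, and the deduction below
follows his approach. For $J\subset\{1,\dots,N\}$ we write $a_J$ for the tuple
$(a_j)_{j\in J}$, and $\bar J$ for the complement of $J$.

\begin{corollary}
Fix $N$. Let $a_1,\dots,a_N$ be $n$-bit strings such that
$\KS(a_J|a_{\bar J})\le\sum_{j\in J}k_j$ for every nonempty $J$. Then there are
strings $p_j$ with $|p_j|\le k_j$ and
\[
\KS(a_1,\dots,a_N\,|\,p_1,\dots,p_N)=O(\log n),
\]
where each $p_j$ is computable from $a_j$ in polynomial time with $O(\log n)$ bits of
advice.
\end{corollary}
\begin{proof}
Write $\mathbf a=(a_1,\dots,a_N)$. We choose $p_1,p_2,\dots$ in turn, so that after
step $t$, for every $J\subset\{t+1,\dots,N\}$,
\begin{equation}\label{sw}
\KS(\mathbf a\,|\,p_1,\dots,p_t,a_J)\le\sum_{h>t,\ h\notin J}k_h+O(\log n).
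\end{equation}
For $t=0$ this is the hypothesis, and for $t=N$ it is the claim. At step $t$ apply
Theorem~\ref{thm-many} to $a_t$ with the $2^{N-t}$ conditions
$b_J=(p_1,\dots,p_{t-1},a_J)$ and the bounds $\kappa_J=\KS(a_t|b_J)+1$. Let $p$ be the
resulting string, and put $p_t=p[k_t]$.

If $k_t\ge\min(\kappa_J,n)$, then $\KS(a_t|p_t,b_J)=O(\log n)$. So~\eqref{sw} follows
from the inequality for $t-1$ and $J\cup\{t\}$. Otherwise $a_t$ can be restored from
$b_J$, $p_t$ and $\kappa_J-k_t+O(\log n)$ further bits. Hence
$\KS(p_t|b_J)\ge k_t-O(\log n)$. Since $\KS(p_t|\mathbf a)=O(\log n)$, symmetry of
information gives $\KS(\mathbf a|p_t,b_J)\le\KS(\mathbf a|b_J)-k_t+O(\log n)$.
Now~\eqref{sw} follows from the inequality for $t-1$ and $J$.\qed
\end{proof}

Two gaps remain. The exponent of the list size is $3$, while the lower bound
of~\cite{bmvz} is $2$. Also, the list in Theorem~\ref{thm-many} grows with $\ell$ and
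is only guaranteed to contain a good fingerprint. The method therefore gives neither
an extractor nor a randomized encoder with logarithmic overhead.

\end{document}
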